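# The Synthetic Control Estimator with Many Controls Is a Ridge Forecast

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine what the original Synthetic Control (SC) estimator estimates when the controls are independent draws from a Gaussian population with an arbitrary covariance over time. If $k$ controls receive positive weight, the SC counterfactual is close to the ridge forecast of the treated unit from its own past that has $k-1$ degrees of freedom. The bound is non-asymptotic and holds for every trajectory of the treated unit. With many controls, the ridge penalty solves one scalar equation. This yields the bias under selection on loadings or on past shocks. It also yields a necessary and sufficient condition for recovering the factor loadings, which covers weak factors and nonstationary shocks. If the shocks are random walks with innovation variance $\sigma^2$, observed for $T$ periods in $J$ controls, the estimator selects about $4\log J$ donors and has pre-treatment mean squared error $\sigma^2T/(32\log J)$. Without common factors, its error variance just after treatment is asymptotically twice that number.

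*Keywords:* synthetic control, ridge regression, factor models, unit roots, panel data.

*JEL Codes:* C13; C21; C23

## 1 Introduction

The Synthetic Control (SC) method of Abadie and Gardeazabal (2003) and Abadie et al. (2010) replaces the missing outcomes of a treated unit with a convex combination of controls that tracks it before treatment. The hope is that this removes unobserved confounders that vary over time. Ferman and Pinto (2021) show that it generally does not when controls are few and the fit is imperfect. Ferman (2021) shows that it does when the number of controls $J$ and of pre-treatment periods $T$ both grow and diluted weights can reproduce the treated unit's loadings. His result requires strong factors and weakly dependent shocks that are unrelated to treatment. Many applications fall outside these conditions. Outcomes have unit-specific stochastic trends, factors may be weak, and policies respond to recent shocks.

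In this paper, we characterize the original, unpenalized estimator in a setting that allows all of these features. We assume that the controls are i.i.d. Gaussian, with any covariance matrix over time. The main result (Proposition 3.1) is that *a synthetic control with $k$ donors is a ridge forecast with $k-1$ degrees of freedom*. Relative to the standard error of that forecast, the approximation error is of order $k^{-1/2}$, up to logarithms. The constants do not depend on $J$, on $T$, on the covariance matrix, or on the path of the treated unit.

The reason is geometric. The donors are the $k$ controls that lie furthest in the direction of the pre-treatment residual. After standardization, their average lies about $\sqrt{2\log(J/k)}$ standard deviations in that direction, while in any other given direction their differences average out. So the standardized SC unit is nearly parallel to the standardized residual, which is the normal equation of a ridge regression.

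With many controls, the implicit penalty is asymptotically deterministic (Proposition 4.1). Questions about the SC estimator then reduce to calculations for a linear forecast. We obtain a necessary and sufficient condition for the recovery of factor loadings under general serial dependence (Corollary 4.1), and the first-order behavior of the estimator with unit-root shocks (Corollary 5.2). In that case many controls remove confounding by trending factors and leave confounding by bounded factors intact. Both happen with diluted weights and a fit that looks excellent.

Earlier theory for large panels bounds the distance to oracle weights or to oracle risk (Arkhangelsky et al., 2021; Hirshberg, 2021; Zhang et al., 2022), or studies penalized and relaxed variants (Arkhangelsky and Hirshberg, 2023; Liao et al., 2025). Spurious matching under unit roots is discussed by Masini and Medeiros (2022), Shi et al. (2025) and Liu and Xu (2026), and simulated by Abadie and Vives-i-Bastida (2022). To our knowledge, its magnitude with a growing donor pool has not been derived.

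Three earlier findings are closest to ours. Shen et al. (2023) show that regressions across units and across time agree for least squares and ridge, but not under simplex constraints. We identify the regression across time that does correspond to the simplex. Pouliot et al. (2022) show that the SC fit has $\mathbb E[k]-1$ degrees of freedom in Stein's sense, without identifying the forecast. Dereziński et al. (2020) show that projecting on $k$ *randomly chosen* vectors acts, on average, like ridge regression, whereas SC chooses its vectors to fit. Unlike in Ben-Michael et al. (2021), no ridge step is added to the estimator.

Our proofs use the auxiliary problem of Gordon (1988) and Thrampoulidis et al. (2015), together with the Kac–Rice formula, which Asgari et al. (2025) apply to convex estimators. Our results do not contain those of Ferman (2021), who allows fixed loadings and non-Gaussian, heteroskedastic shocks. We dispense with normality only in Corollary 5.2(iv).

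Section 2 presents the setting, Section 3 the finite-sample result, and Section 4 its asymptotic form. Section 5 treats stationary and unit-root shocks, and Section 6 concludes. Proofs are in the Appendix.

## 2 Setting

Unit $0$ is treated in periods $t\ge1$, with effects $\alpha_{0t}$, and units $1,\dots,J$ are controls. Let $Y_j\in\mathbb R^T$ collect the outcomes $y_{jt}$ of unit $j$ for $t=-T+1,\dots,0$. The SC weights and estimator are

$$
\hat w\in\arg\min_{w\in\Delta^{J-1}}\Big\|Y_0-\sum_{j=1}^Jw_jY_j\Big\|^2,\qquad \hat\alpha_{0t}=y_{0t}-\sum_{j=1}^J\hat w_jy_{jt},
$$

where $\Delta^{J-1}$ is the unit simplex and $\|\cdot\|$ is the Euclidean norm. Write $\hat r=Y_0-\sum_j\hat w_jY_j$ for the residual and $k$ for the number of *donors*, that is, of positive weights.

Let $\zeta_j$ be a scalar characteristic of control $j$, such as a post-treatment outcome, an average of such outcomes, or a factor loading. Its value for the SC unit is $\hat\zeta=\sum_j\hat w_j\zeta_j$.

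**Assumption 2.1 (control units).** The vectors $(Y_j,\zeta_j)$, $j=1,\dots,J$, are i.i.d. and jointly Gaussian, with $Y_j\sim N(\nu,\Sigma)$ and $\Sigma$ positive definite.

The leading case is the factor model

$$
Y_j=\delta_0+\Lambda\mu_j+\epsilon_j,\qquad \mu_j\sim N(\bar\mu,I_F),\qquad\epsilon_j\sim N(0,\Sigma_\epsilon),\tag{1}
$$

with $\mu_j$ and $\epsilon_j$ independent and $\Sigma_\epsilon$ positive definite. The time effects $\delta_0$ and the $T\times F$ matrix of factors $\Lambda$ are fixed and unrestricted. Then $\Sigma=\Lambda\Lambda'+\Sigma_\epsilon$.

Under Assumption 2.1 we can write $\zeta_j=\bar\zeta+\beta'(Y_j-\nu)+\eta_j$, with $\eta_j\sim N(0,\omega^2)$ independent of $Y_j$. Put $y=Y_0-\nu$. The population *ridge forecast* of $\zeta_0$ from the unit's own past, with penalty $\tau$, is

$$
f_\tau=\bar\zeta+\operatorname{Cov}(\zeta_j,Y_j)(\Sigma+\tau I)^{-1}y=\bar\zeta+\beta'\Pi_\tau y,\qquad\Pi_\tau=\Sigma(\Sigma+\tau I)^{-1}.
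$$

Applied to a control unit, this forecast has mean squared error

$$
\rho_\tau^2=\omega^2+\|c_\tau\|^2,\qquad c_\tau=\Sigma^{1/2}(I-\Pi_\tau)\beta .
$$

We also use the ridge residual, the standardized ridge fit, and some traces:

$$
r_\tau=(I-\Pi_\tau)y,\qquad v_\tau=\Sigma^{-1/2}\Pi_\tau y,\qquad d_p(\tau)=\operatorname{tr}\Pi_\tau^p,\qquad V(\tau)=d_1(\tau)-d_2(\tau).
$$

Here $d_1(\tau)$ is the usual number of degrees of freedom, and $V=-\partial d_1/\partial\log\tau$.

When $\hat r\ne0$, the weights are almost surely unique and $k\le T$, because the $Y_j$ are in general position. Define $\tau_k$ by $d_1(\tau_k)=k-1$, with $V(\tau_1)=0$.

## 3 Finite-Sample Behavior of the Original SC Estimator

For $\delta\in(0,1/3]$, let
$$
\ell_k=\log(k/\delta)+\log\log J+\mathbb 1\{k=J\}\log T .
$$

**Proposition 3.1.** *There is a universal constant $C$ with the following property. Suppose Assumption 2.1 holds, $J\ge3$ and $T\ge2$, and fix any $Y_0\in\mathbb R^T$. There is a random penalty $\hat\tau>0$, defined on an enlarged probability space, such that with probability at least $1-\delta$ either $\hat r=0$ or all of the following hold with $\ell=\ell_k$.*

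*(i) If $V(\tau_k)\ge C\ell^2$, then*
$$
\big|\hat\zeta-f_{\hat\tau}\big|\le C\rho_{\hat\tau}\sqrt{\frac{\ell}{k}},\qquad\Big|\log\frac{\hat\tau}{\tau_k}\Big|\le C\sqrt{\frac{\ell}{V(\tau_k)}},
$$
*and moreover $\|\hat w\|^2\le C/k$ and $\|\hat r-r_{\hat\tau}\|^2\le C\hat\tau$.*

*(ii) $|d_1(\hat\tau)-k|\le C(\sqrt{k\ell}+\ell)$.*

*(iii) $\big|\,\|v_{\hat\tau}\|-\sqrt{2\log(J/k)}\,\big|\le C(1+\ell^2/\sqrt k)$.*

Part (i) is the equivalence. Its condition ensures that the degrees of freedom pin down the penalty. It holds for large $k$ in the examples of Section 5, where $V(\tau_k)$ is of order $k$. Since $k$ is observed, the table of weights reported in an application reveals how much the estimator has shrunk. Part (iii) says how the amount of shrinkage is set: the SC unit moves toward the treated unit until it is about $\sqrt{2\log(J/k)}$ standard deviations from the mean of the controls.

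The proposition conditions on $Y_0$, so it places no restriction on how the treated unit was selected. If $\hat r=0$, then $\hat\zeta-f_0=\sum_j\hat w_j\eta_j$ exactly, so a perfect fit corresponds to a zero penalty.

**Remark 3.1.** The result covers jointly Gaussian covariates with a fixed weighting matrix: take $Y_j$ to be the weighted vector of predictors. It also covers the demeaned estimator of Ferman and Pinto (2021): project $Y_j$ on the orthogonal complement of the constant vector, and subtract the pre-treatment mean from $\zeta_j$.

## 4 Asymptotic Behavior with Large $T$ and Large $J$

Now let $T\to\infty$, with $J$, $\nu$, $\Sigma$ and $\beta$ depending on $T$.

**Assumption 4.1 (treated unit).** $Y_0$ is independent of the controls, and $y=\Sigma^{1/2}(h_0+h_1)$. Here $\|h_1\|=O_p(1)$, and the law of $h_0$ is contiguous to $N(0,I_T)$.

Contiguity means that events whose probability vanishes under $N(0,I_T)$ also have vanishing probability for $h_0$. It holds if the treated unit is selected from the control population with a bounded likelihood ratio, which may depend in any way on its loadings and shocks. The term $h_1$ accommodates a fixed loading $\mu_0$.

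Under this assumption $\|v_\tau\|^2\approx d_2(\tau)$. Parts (ii) and (iii) of Proposition 3.1 then suggest defining $\tau_*$ by

$$
d_2(\tau_*)=2\log\frac{J}{d_1(\tau_*)},\qquad d_*=d_1(\tau_*).\tag{2}
$$

The left side decreases in $\tau$ and the right side increases. There is a unique solution when $2\log J<T$.

**Assumption 4.2 (sample sizes and spectrum).** (a) $(\log T)^4=O(J)$ and $\limsup\,(2\log J)/T<1$; (b) $d_*=o(J)$; (c) $\limsup\,d_3(\tau_*)/d_2(\tau_*)<1$.

Part (b) is what we mean by many controls. Part (c) keeps $\tau_*$ out of a wide gap in the spectrum of $\Sigma$. The eigenvalues of $\Sigma$ need not be bounded.

**Proposition 4.1.** *Under Assumptions 2.1, 4.1 and 4.2, $P(\hat r=0)\to0$, and*
$$
\hat\zeta=f_{\tau_*}+o_p(\rho_{\tau_*}),\qquad\frac{k}{d_*}\xrightarrow{p}1,\qquad\frac{\|\hat r\|^2}{\tau_*V(\tau_*)}\xrightarrow{p}1,\qquad\|\hat w\|^2=O_p(1/d_*).
$$

Take $\zeta_j=y_{jt}$ with $t\ge1$, and let $\eta_0$ be the error of the unpenalized forecast $f_0$ for the untreated outcome of unit $0$. Then

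$$
\hat\alpha_{0t}-\alpha_{0t}=\eta_0+\tau_*\beta'(\Sigma+\tau_*I)^{-1}(Y_0-\nu)+o_p(\rho_{\tau_*}).
$$

The second term is the cost of the implicit penalty. Its mean under a given selection rule is the bias that the SC estimator adds to that of the best linear forecast.

We next return to the question of Ferman (2021), whether the loadings of the SC unit, $\hat\mu=\sum_j\hat w_j\mu_j$, converge to those of the treated unit. Define

$$
Q=\Lambda'(\Sigma_\epsilon+\tau_*I)^{-1}\Lambda .
$$

**Corollary 4.1.** *Let the controls follow (1), with $F$ and $\bar\mu$ fixed. Let $Y_0=\delta_0+\Lambda\mu_0+\epsilon_0$, with $\mu_0$ fixed and $\epsilon_0\sim N(0,\Sigma_\epsilon)$ independent of the controls. Under Assumption 4.2,*
$$
\hat\mu-\mu_0=-(I+Q)^{-1}(\mu_0-\bar\mu)+(I+Q)^{-1}\Lambda'(\Sigma_\epsilon+\tau_*I)^{-1}\epsilon_0+o_p\big(\|(I+Q)^{-1}\|^{1/2}\big).
$$
*In particular, $\hat\mu\xrightarrow{p}\mu_0$ for every $\mu_0$ if and only if $\lambda_{\min}(Q)\to\infty$. If $Q\to0$, then $\hat\mu\xrightarrow{p}\bar\mu$.*

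Thus $(I+Q)^{-1}$ is the share of the confounding that survives. A factor is controlled for when it is large relative to both the idiosyncratic shocks and the implicit penalty.

## 5 Stationary and Unit-Root Shocks

We maintain the model of Corollary 4.1, with $(\log T)^4=O(J)$ and $\log J=o(T)$. Assumption 4.2 is verified in the proofs.

**Corollary 5.1 (short memory).** *Suppose the eigenvalues of $\Sigma_\epsilon$ are bounded away from zero and infinity, and $J/\sqrt T\to\infty$. Then*
$$
\tau_*\sim\Big(\frac{\operatorname{tr}\Sigma_\epsilon^2}{2\log(J/\sqrt T)}\Big)^{1/2},\qquad \frac{k\,\tau_*}{\operatorname{tr}\Sigma_\epsilon}\xrightarrow{p}1 .
$$
*The loadings are recovered for every $\mu_0$ if and only if $\lambda_{\min}(\Lambda'\Lambda)\big/\sqrt{T/\log(J/\sqrt T)}\to\infty$.*

Ferman (2021) assumes that $\Lambda'\Lambda$ is of order $T$. In our setting the exact boundary lies slightly below $\sqrt T$. Persistent shocks lead to very different answers.

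**Corollary 5.2 (unit roots).** *Suppose each unit's shocks are a Gaussian random walk, started at zero in period $-T$, with innovation variance $\sigma^2$.*

*(i) For any $\Lambda$,*
$$
\frac{k}{4\log J}\xrightarrow{p}1,\qquad\frac{\|\hat r\|^2}{T}=(1+o_p(1))\,\frac{\sigma^2T}{32\log J}.
$$

*(ii) The loadings are recovered if the only factor is a linear trend. They are also recovered if the factors are Gaussian random walks with a nonsingular innovation covariance, independent of everything else. If all factors are bounded and $\log J=o(\sqrt T)$, then $\hat\mu\xrightarrow{p}\bar\mu$.*

*(iii) If there are time effects but no other factors, then for any sequence of horizons $t\ge1$,*
$$
\frac{\hat\alpha_{0t}-\alpha_{0t}}{\sigma\sqrt{t+T/(16\log J)}}\xrightarrow{d}N(0,1).
$$

*(iv) In the setting of (iii), let the innovations instead be i.i.d. with mean zero, variance $\sigma^2$ and a finite exponential moment, and let $\log J=o(T^{1/8})$. Then the formula for $\|\hat r\|^2$ remains valid, and so does (iii) for $t=o(T/\log J)$.*

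Part (i) offers an explanation for the few donors typically selected with persistent outcomes: their number grows only like $\log J$, however long the panel. The squared residual is smaller than the squared idiosyncratic trend by a factor of order $\log J$, so the fit looks excellent. Yet by (ii), an excellent fit with diluted weights is compatible with removing none of the confounding due to bounded factors.

By (iii), the error variance at short horizons is twice the pre-treatment mean squared error. The interval $\hat\alpha_{0t}\pm1.96\|\hat r\|/\sqrt T$ therefore has limiting coverage of about 83% for $t=o(T/\log J)$, and of zero for $t\gg T/\log J$. A difference in differences based on the last pre-treatment period has error variance $\sigma^2t(1+1/J)$. The SC estimator matches it asymptotically if and only if $t\gg T/\log J$.

## 6 Conclusion

With Gaussian controls, the simplex constraints implement a ridge forecast. Its degrees of freedom can be read from the number of donors, and its penalty solves (2). This determines the fit, the sparsity and the bias of the SC estimator without stationarity or strong factors. Whether the method controls for a confounder depends on the matrix $Q$, which neither a good fit nor diluted weights reveal.

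Two limitations remain. The constant in Proposition 3.1 is not optimized, and limits driven by $\log J$ are approached slowly. We have also not treated heteroskedastic controls or non-Gaussian loadings.

## A Appendix

### A.1 Proof of main results

Since the weights sum to one, we take $\nu=0$ and $\bar\zeta=0$. The constants $c,C$ may change from line to line.

We use the Kac–Rice formula (see Azaïs and Wschebor, 2009) in the following form. Let $X$ be a standard Gaussian vector and $\Theta(\theta,X)=\Theta_0(\theta)+H(\theta)X\in\mathbb R^d$. Here $\theta$ ranges over an open subset of $\mathbb R^d$, the maps $\Theta_0$ and $H$ are $C^1$, and $H$ has rank $d$. For measurable $\phi\ge0$,

$$
\mathbb E\sum_{\theta:\Theta(\theta,X)=0}\phi(\theta,X)=\int p_\theta(0)\,\mathbb E\big[\phi\,|\det\partial_\theta\Theta|\ \big|\ \Theta(\theta,X)=0\big]\,d\theta,\tag{3}
$$

where $p_\theta$ is the density of $\Theta(\theta,X)$. To see this, parametrize the zero set locally by $X=-H^+\Theta_0+Nx$, where the columns of $N(\theta)$ are an orthonormal basis of $\ker H$. The map $(\theta,x)\mapsto X$ has Jacobian $|\det\partial_\theta\Theta|/\det(HH')^{1/2}$, and the area formula gives (3).

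#### A.1.1 A representation of the weights

**Lemma A.1.** *Fix $y$. On an enlarged probability space there are $g\in\mathbb R^J$, $\xi\in\mathbb R^T$, $z\in\mathbb R$ and $m,\hat\tau>0$, defined on the event $\{\hat r\neq0\}$, such that, with $s=\|\hat w\|$ and $R=g'\hat w$,*

$$
\hat w_j=\frac{(g_j-z)_+}{m},\qquad\hat r=(I-\Pi_{\hat\tau})(y-s\Sigma^{1/2}\xi),\qquad R=\frac{\|\Sigma^{1/2}\hat r\|}{\hat\tau}=z+ms^2,\tag{4}
$$

*and $ms\le\|\xi\|$. All these quantities are functions of $(g,\xi)$. On $\{\hat r\ne0\}$, the law of $(g,\xi)$ has a density $L$ with respect to $N(0,I_{J+T})$ satisfying*

$$
L\le\sqrt{2\pi}\,\frac{R+ms^2}{s}\,p,\qquad p=2\exp\Big(-\frac{\psi^2}{2V(\hat\tau)+2+\psi}\Big),\qquad\psi=\big(|d_1(\hat\tau)-k|-2\big)_+ .
$$

**Proof.** *Step 1: two systems of equations.* Write $Y_j=\Sigma^{1/2}G_j$, $\tilde y=\Sigma^{-1/2}y$ and $K=\Sigma^{-1}$. A *candidate* is a triple $(S,w,u)$. It consists of a set $S$ of $k\le T$ controls, positive weights $w$ on $S$ that sum to one, and $u\in\mathbb R^T\setminus\{0\}$. For a candidate, put

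$$
a=\|u\|,\quad n=u/a,\quad P=I-nn',\quad s=\|w\|,\quad z=n'(\tilde y-Ku),\quad q_0=P(\tilde y-Ku).
$$

Let the columns of $B$ be an orthonormal basis of $\mathbf 1^\perp\subset\mathbb R^k$. We use them as coordinates for $w$.

By the first-order conditions, the SC solution with $u=\Sigma^{1/2}\hat r$ is almost surely the only candidate satisfying

$$
B'G_S'u=0,\qquad\tilde y-Ku-G_Sw=0,\qquad n'G_j\le z\ \ (j\notin S).\tag{P}
$$

No candidate satisfies (P) if $\hat r=0$. For $(g,\xi)\sim N(0,I_{J+T})$, consider the auxiliary system

$$
B'\big(ag_S+(u'\xi)w/s\big)=0,\qquad\tilde y-Ku-(g_S'w)n-s\xi=0,\qquad g_j\le z\ \ (j\notin S),\tag{A}
$$

together with the requirements $m:=-n'\xi/s>0$ and $R:=g_S'w>0$.

Set $(x,q)=(G_S'n,\,PG_Sw)$ in (P), and $(x,q)=(g_S-mw,\,sP\xi)$ in (A). In both systems the left sides of the two equations equal $(aB'x,\ \tilde y-Ku-(x'w)n-q)$. This is an affine bijection of $(x,q)\in\mathbb R^k\times n^\perp$, and it vanishes exactly at $(z\mathbf 1,q_0)$. A solution of (A) therefore has

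$$
g_S=z\mathbf 1+mw,\qquad\xi=q_0/s-ms\,n,\qquad R=z+ms^2.\tag{5}
$$

With $\tau=a/R$, the second equation of (A) reads $(K+I/\tau)u=\tilde y-s\xi$. Hence a solution of (A) satisfies (4), with $\hat r=\Sigma^{-1/2}u$ and $\hat\tau=\tau$. It also satisfies $ms\le\|\xi\|$.

System (A) has at most one solution. Indeed, consider the function
$$
u'\tilde y-\tfrac12u'Ku-\|u\|\,g'w-\|w\|\,u'\xi\qquad\text{on }\Delta^{J-1}\times\mathbb R^T .
$$
At a solution, it is strictly concave in $u$ because $R>0$, and strictly convex in $w$ because $m>0$. The first-order conditions in each argument hold, so the solution is a strict saddle point. A strict saddle point is unique.

*Step 2: densities.* Fix a candidate, and let $\varphi$ denote standard Gaussian densities. In both systems $q\sim N(0,s^2P)$, independently of the other variables just introduced. In (P), $x$ has density $\varphi(x)$. In (A), $(x,m)$ has density $\varphi(x+mw)\,s\varphi(ms)$. At $x=z\mathbf 1$, the ratio of the second density to the first is

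$$
\frac{s}{\sqrt{2\pi}}\,e^{-mz-m^2s^2}=\frac{s}{\sqrt{2\pi}}\,e^{-mR}.\tag{6}
$$

In both systems, the variables in the inequality constraints are i.i.d. $N(0,1)$ and independent of those in the equations.

*Step 3: Jacobians.* Let $W=I-ww'/s^2$, $\Xi=B'WB$ and $M=q_0w'B/s^2$. The matrix $\Xi$ is positive definite, with eigenvalues $\chi_b$. Let $\Gamma$ be $P\Sigma P$ restricted to $n^\perp$, with eigenvalues $\gamma_1,\dots,\gamma_{T-1}$. At a solution, using (5), the Jacobian matrices with respect to $(w,u)$ are

$$
\mathcal J_P=\begin{pmatrix}0&D'\\-D&-K\end{pmatrix},\quad D=G_SB,\qquad\qquad\mathcal J_A=\begin{pmatrix}-am\,\Xi&M'\\-M&-K-P/\tau\end{pmatrix}.
$$

Write $U=\Gamma^{1/2}M$ in eigenbases of $\Gamma$ and $\Xi$. For a set $I$ of row indices, let $l=k-1-|I|$ and
$$
A_I=\sum_{\mathcal B:|\mathcal B|=|I|}(\det U_{I,\mathcal B})^2\prod_{b\notin\mathcal B}\chi_b .
$$
Since $U$ has rank at most one, $A_I=0$ when $|I|>1$. Also $A_\emptyset>0$.

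Conditionally on $(x,q)=(z\mathbf 1,q_0)$, the matrix $D$ is distributed as $M+PZWB$, where $Z$ has i.i.d. $N(0,1)$ entries. So $|\det\mathcal J_P|=\det K\cdot\det((U+E)'(U+E))$, where $E$ has independent $N(0,\gamma_i\chi_b)$ entries.

Apply the Cauchy–Binet formula and expand each minor of $U+E$ into products of minors of $U$ and of $E$. Distinct minors of $E$ are orthogonal in $L^2$, and one of size $l$ has second moment $l!\prod\gamma_i\prod\chi_b$. With $e_l$ the elementary symmetric polynomial, the conditional expectation is

$$
\mathbb E|\det\mathcal J_P|=\det K\sum_IA_I\,l!\,e_l(\gamma_{I^c}).\tag{7}
$$

Next, $\det(K+P/\tau)=\det K\cdot\det(I+\Gamma/\tau)$. The compression of $(K+P/\tau)^{-1}$ to $n^\perp$ is $(\Gamma^{-1}+I/\tau)^{-1}$, by taking a Schur complement. Therefore

$$
\begin{aligned}
|\det\mathcal J_A|&=\det K\,\det(I+\Gamma/\tau)\,\det\big(am\,\Xi+U'(I+\Gamma/\tau)^{-1}U\big)\\
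&=\det K\sum_IA_I(am)^l\prod_{i\notin I}(1+\gamma_i/\tau).
\end{aligned}\tag{8}
$$

*Step 4: coupling.* Given the solution of (P), draw $I$ with probability proportional to $A_I\,l!\,e_l(\gamma_{I^c})$. Then draw a Gamma$(l+1,1)$ variable, and let $m$ be the positive root of the equation that sets $m(z+ms^2)$ equal to it. On $\{m>0,R>0\}$, the conditional density of $m$ is

$$
(R+ms^2)\,e^{-mR}\,\frac{\sum_IA_I(mR)^le_l(\gamma_{I^c})}{\sum_IA_I\,l!\,e_l(\gamma_{I^c})}.\tag{9}
$$

Define $g_S$ and $\xi$ by (5), and put $g_j=n'G_j$ for $j\notin S$. The SC solution then solves (A) for this $(g,\xi)$.

Apply (3) to (P) and to (A), and sum over $S$. Both expectations become integrals over $(w,u,m)$ and $(g_j)_{j\notin S}$. By (6)–(9), the ratio of the first integrand to the second is

$$
L=\sqrt{2\pi}\,\frac{R+ms^2}{s}\cdot\frac{\sum_IA_I(mR)^le_l(\gamma_{I^c})}{\sum_IA_I(am)^l\prod_{i\notin I}(1+\gamma_i/\tau)} .
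$$

Because (A) has at most one solution, this is the density of $(g,\xi)$. It is zero where (A) has no solution.

Since $mR=am/\tau$, the last fraction is a weighted average of the numbers
$$
\frac{e_l(\gamma_{I^c}/\tau)}{\prod_{i\notin I}(1+\gamma_i/\tau)}=P(X_I=l),
$$
where $X_I$ is a sum of independent Bernoulli variables with means $\gamma_i/(\gamma_i+\tau)$, $i\notin I$. The $\gamma_i$ interlace the eigenvalues of $\Sigma$. Hence $d_1(\tau)-1-|I|\le\mathbb EX_I\le d_1(\tau)$ and $\operatorname{Var}X_I\le V(\tau)+1$. As $|I|\le1$, it follows that $|l-\mathbb EX_I|\ge\psi$. Bernstein's inequality gives $P(X_I=l)\le p$. ∎

#### A.1.2 Proof of Proposition 3.1

*Step 1: change of measure.* If $k<J$, then $z\ge\min_jg_j$, so $R+ms^2=2R-z\le3\|g\|_\infty$. Also $1/s\le\sqrt k$. Thus $L\le L_kp$, where

$$
L_k=3\sqrt{2\pi k}\,\|g\|_\infty\quad(k<J),\qquad L_J=\sqrt{2\pi}\big(\sqrt J\|g\|_\infty+\|\xi\|\big).
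$$

Under the Gaussian law, $\mathbb EL_k^2\le Ce^{\ell_k}$. Let $B_k$ be any set of Gaussian measure at most $10e^{-C_1\ell_k}$. By Cauchy–Schwarz, the probability that there are $k$ donors and either $(g,\xi)\in B_k$ or $p\le e^{-C_1\ell_k}$ is at most $Ce^{(1-C_1)\ell_k/2}$.

Fix $C_1$ so large that this is at most $\delta/(4k^2)$. Summing over $k$, we may assume that neither event occurs, at a cost of $\delta/2$. Write $\ell=\ell_k$.

*Step 2: the penalty.* The inequality $p>e^{-C_1\ell}$ gives

$$
|d_1(\hat\tau)-(k-1)|\le C\big(\sqrt{V(\hat\tau)\ell}+\ell\big).\tag{10}
$$

Since $V\le d_1$, this implies $d_1(\hat\tau)\le2k+C_2\ell$, and then (ii).

Let $x=|\log(\hat\tau/\tau_k)|$ and $\bar V=\max\{V(\hat\tau),V(\tau_k)\}$. We have $\partial d_1/\partial\log\tau=-V$ and $|\partial\log V/\partial\log\tau|\le1$. So the left side of (10) is at least $\bar V(1-e^{-x})$. If $V(\tau_k)\ge C\ell^2$ with $C$ large, it follows that $x\le1$ and $x\le C\sqrt{\ell/V(\tau_k)}$.

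*Step 3: the sets $B_k$.* Put $z_x=\sqrt{2\log_+(J/x)}$ and $k'=\max\{k,\lceil C_1\ell\rceil\}$. Let $g_{(1)}>g_{(2)}>\cdots$ be the order statistics of $g$. For suitable constants, each statement below fails with Gaussian probability at most $2e^{-C_1\ell}$. We let $B_k$ be the union of the failures.

(a) *$\|\Pi_\tau^{1/2}\xi\|\le C\sqrt{k+\ell}$ whenever $d_1(\tau)\le2k+C_2\ell$.* The norm decreases in $\tau$, so it suffices to consider the smallest such $\tau\ge0$. There it is a 1-Lipschitz function of $\xi$ with second moment $d_1(\tau)$, and Gaussian concentration applies.

(b) *$\|(g-z_k\mathbf 1)_+\|\le\sqrt k+C\sqrt\ell$.* This function is 1-Lipschitz, with second moment at most $Je^{-z_k^2/2}=k$.

(c) *If $z_{k'}\ge3$, more than $k'$ of the $g_j$ exceed $z_{k'}-3$.* The count is binomial with mean at least $J\varphi(z_{k'}-2)\ge4k'$. Chernoff's bound gives a failure probability of at most $e^{-k'}$.

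(d) *If $k\ge C_3\ell^2$, the excesses $x_j=g_{(j)}-g_{(k)}$, $j<k$, satisfy $\sum x_j^2\le(C/k)(\sum x_j)^2$.* Given $g_{(k)}$, the unordered excesses are i.i.d. with a log-concave survival function. Let $\bar x$ be their population median. Then $P(x_j>u\bar x)\le2^{-u}$ for $u\ge1$. So $x_j/\bar x$ is stochastically dominated by $1+N_1^2+N_2^2$, with $N_1,N_2$ independent standard normals. The $\ell_4$ norm of a standard Gaussian vector in $\mathbb R^{2k}$ is 1-Lipschitz, with mean at most $(6k)^{1/4}$. Hence $\sum x_j^2\le Ck\bar x^2$, except with probability $e^{-c\sqrt k}$. Also, at least $(k-1)/4$ of the excesses exceed $\bar x$, except with probability $e^{-ck}$.

(e) *If $2\le k\le T$, then $|c_\tau'\xi|\le C\|c_\tau\|\sqrt\ell$ whenever $|\log(\tau/\tau_k)|\le1$.* We have $\partial c_\tau/\partial\log\tau=\Pi_\tau c_\tau$, so $\|c_\tau\|/\|c_{\tau_k}\|\in[e^{-1},e]$ on this range. Moreover, $|c_\tau'\xi|$ is at most $|c_{\tau_k}'\xi|+\int|(\Pi_{\tau'}c_{\tau'})'\xi|\,d\tau'/\tau'$, integrated over the same range. This bound has mean and Lipschitz constant at most $(1+2e)\|c_{\tau_k}\|$.

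*Step 4: conclusions.* The positive weights are proportional to $x_j+(g_{(k)}-z)$, $j\le k$, with $x_k=0$. Adding a positive constant to the entries of a nonnegative vector does not raise the ratio of its $\ell_2$ norm to its $\ell_1$ norm. So (d) gives $s^2\le C/k$ when $k\ge C_3\ell^2$. In all cases $s\le1$.

By (4), $R=\|v_{\hat\tau}-s\Pi_{\hat\tau}\xi\|$. Statements (a), (b) and (c), with $R\ge\max\{z,0\}$, give

$$
\big|R-\|v_{\hat\tau}\|\big|\le Cs\sqrt{k+\ell},\qquad z_{k'}-3\le R\le z_k+s(\sqrt k+C\sqrt\ell).
$$

Take $C_3\ge C_1+1$. If $k\ge C_3\ell^2$, then $k'=k$ and $|\|v_{\hat\tau}\|-z_k|\le C$. Otherwise, $z_k-z_{k'}\le\sqrt{2\log(k'/k)}$ and $|\|v_{\hat\tau}\|-z_k|\le C\ell\le C\ell^2/\sqrt k$. This proves (iii).

Finally, let $V(\tau_k)\ge C\ell^2$, so that $k\ge C_3\ell^2$. By (4) and (a),
$$
\|\hat r-r_{\hat\tau}\|^2=s^2\hat\tau\,\xi'\Pi_{\hat\tau}(I-\Pi_{\hat\tau})\xi\le C\hat\tau .
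$$
Since $\hat\zeta=\beta'(y-\hat r)+\hat w'\eta$, (4) also gives
$$
\hat\zeta-f_{\hat\tau}=s\,c_{\hat\tau}'\xi+\hat w'\eta .
$$
The first term is bounded by (e) and Step 2. Given the $Y_j$, the second is $N(0,\omega^2s^2)$, so it is at most $C\omega s\sqrt\ell$ in absolute value, except with probability $\delta/2$. This proves (i). ∎

#### A.1.3 Proof of Proposition 4.1

Let $h=h_0+h_1$. For deterministic matrices $0\preceq D\preceq I$ with $\operatorname{tr}D\to\infty$,

$$
h'Dh/\operatorname{tr}D\xrightarrow{p}1.\tag{11}
$$

This holds for a standard Gaussian vector by Chebyshev's inequality. It passes to $h_0$ by contiguity, and adding $h_1$ changes $\|D^{1/2}h_0\|$ by $O_p(1)$.

If $\hat r=0$, then $\|h\|\le\max_jh'G_j/\|h\|\le\sqrt{2\log J}+O_p(1)$. But $\|h\|^2/T\xrightarrow{p}1$, so Assumption 4.2(a) gives $P(\hat r=0)\to0$.

Let $z_*^2=d_2(\tau_*)=2\log(J/d_*)$, which diverges by Assumption 4.2(b). From $d_*\ge2\log(J/d_*)$ we get $d_*\ge\log J$. Fix $\delta$, apply Proposition 3.1 conditionally on $Y_0$, and work on its event. There are two cases.

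- If $k\ge\frac12\log J$, then $\ell_k^2=O(\sqrt k)$ uniformly, where for $k=J$ we use Assumption 4.2(a). Hence $d_1(\hat\tau)=(1+o(1))k$ and $\|v_{\hat\tau}\|=z_k+O(1)$.
- If $k<\frac12\log J$, then $\ell_k=O(\log\log J)$. Hence $d_1(\hat\tau)\le(\frac12+o(1))\log J$ and $\|v_{\hat\tau}\|\ge(1-o(1))\sqrt{2\log J}$.

Since $d_1$ is decreasing, the two cases together give

$$
\hat\tau\le\tau_*\ \Rightarrow\ \|v_{\hat\tau}\|\le z_*+O(1),\qquad\hat\tau\ge\tau_*\ \Rightarrow\ \|v_{\hat\tau}\|\ge(1-o(1))z_*.\tag{12}
$$

Fix $\varepsilon\in(0,1)$ and let $\tau_\pm=\tau_*e^{\pm\varepsilon}$. We have $\partial d_2/\partial\log\tau=-2(d_2-d_3)$, and $d_2-d_3$ changes by a factor of at most $e^2$ between $\tau_*$ and $\tau_\pm$. By Assumption 4.2(c), $d_2(\tau_-)\ge(1+c\varepsilon)z_*^2$ and $d_2(\tau_+)\le(1-c\varepsilon)z_*^2$.

Now $\|v_\tau\|=\|\Pi_\tau h\|$ decreases in $\tau$, and (11) gives $\|v_{\tau_\pm}\|^2/d_2(\tau_\pm)\xrightarrow{p}1$. So (12) excludes both $\hat\tau\le\tau_-$ and $\hat\tau\ge\tau_+$, with probability tending to one. As $\delta$ and $\varepsilon$ are arbitrary, $\hat\tau/\tau_*\xrightarrow{p}1$. Then $d_1(\hat\tau)/d_*\xrightarrow{p}1$, which rules out the second case and gives $k/d_*\xrightarrow{p}1$.

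Next, $V\ge d_2-d_3\ge cd_2$ at $\tau_*$, and $d_1=V+d_2$, so $V(\tau_*)\ge cd_*$. Since $d_1(\tau_k)/d_*\xrightarrow{p}1$, it follows that $\tau_k/\tau_*\xrightarrow{p}1$ and $V(\tau_k)\ge cd_*\gg\ell_k^2$. Proposition 3.1(i) therefore applies. It gives $\|\hat w\|^2=O_p(1/d_*)$, $\hat\zeta=f_{\hat\tau}+o_p(\rho_{\tau_*})$ and $\|\hat r-r_{\hat\tau}\|^2=O_p(\tau_*)$.

We have $|\log(\|r_{\hat\tau}\|/\|r_{\tau_*}\|)|\le|\log(\hat\tau/\tau_*)|$. By (11),
$$
\|r_{\tau_*}\|^2=\tau_*h'\Pi_{\tau_*}(I-\Pi_{\tau_*})h=(1+o_p(1))\,\tau_*V(\tau_*).
$$
Since $V(\tau_*)\to\infty$, this proves the claim on $\|\hat r\|^2$.

Finally, $\partial f_\tau/\partial\log\tau=-(\Pi_\tau c_\tau)'h$. The integral of its square over $|\log(\tau/\tau_*)|\le1$ is $O_p(\|c_{\tau_*}\|^2)$. This follows from Markov's inequality and contiguity for $h_0$, and from $\|h_1\|=O_p(1)$. By Cauchy–Schwarz, $f_{\hat\tau}-f_{\tau_*}=o_p(\rho_{\tau_*})$. ∎

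### A.2 Other results

#### A.2.1 Proof of Corollary 4.1

Draw $\mu^\circ\sim N(\bar\mu,I_F)$ independently. Set $h_0=\Sigma^{-1/2}(\Lambda(\mu^\circ-\bar\mu)+\epsilon_0)$ and $h_1=\Sigma^{-1/2}\Lambda(\mu_0-\mu^\circ)$. Since $\Lambda\Lambda'\preceq\Sigma$, Assumption 4.1 holds.

Apply Proposition 4.1 to each coordinate of $\mu_j$. The identity
$$
\Lambda'(\Sigma+\tau_*I)^{-1}=(I+Q)^{-1}\Lambda'(\Sigma_\epsilon+\tau_*I)^{-1}
$$
shows that the error of the ridge forecast equals the first two terms of the expansion. The second term is centered Gaussian, with covariance at most $(I+Q)^{-1}Q(I+Q)^{-1}$. For a control unit, the first term has covariance $(I+Q)^{-2}$. Thus $\rho_{\tau_*}^2\le\|(I+Q)^{-1}\|$, which proves the expansion.

Sufficiency and the case $Q\to0$ follow directly. If $\lambda_{\min}(Q)\not\to\infty$, then $(I+Q)^{-1}$ has a nonzero limit along a subsequence. For some $\mu_0$, the error is then, up to $o_p(1)$, Gaussian with a mean bounded away from zero. So it does not converge to zero. ∎

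#### A.2.2 Proof of Corollary 5.1

By interlacing, replacing $\Sigma$ with $\Sigma_\epsilon$ changes each $d_p$ by at most $F$. Let $\tau^\circ$ be the stated expression for $\tau_*$, which diverges, and let $x^2=2\log(J/\sqrt T)$. At $\tau=\kappa\tau^\circ$, with $\kappa$ fixed,
$$
d_1\sim\operatorname{tr}\Sigma_\epsilon/\tau\asymp x\sqrt T,\qquad d_2\sim x^2/\kappa^2,\qquad d_3=o(d_2).
$$
So $2\log(J/d_1)\sim x^2$. By monotonicity in (2), $\tau_*\sim\tau^\circ$, and Assumption 4.2 holds. Finally, $Q$ lies between $(1\pm o(1))\Lambda'\Lambda/\tau_*$. Apply Proposition 4.1 and Corollary 4.1. ∎

#### A.2.3 Proof of Corollary 5.2

The matrix $\Sigma_\epsilon=\sigma^2(\min\{i,i'\})$ has eigenvalues $\sigma^2/(4\sin^2\theta_i)$, where $\theta_i=(2i-1)\pi/(4T+2)$. The last coordinate of the $i$th unit eigenvector has square $4\cos^2\theta_i/(2T+1)$.

Write $\tau=\sigma^2b^2$ and $\pi_i=(1+4b^2\sin^2\theta_i)^{-1}$. For $b\to\infty$ with $b=o(T)$, comparison of sums with integrals gives

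$$
d_p(\tau)=\sum_i\pi_i^p+O(F)\sim\frac{T}{\pi b}\int_0^\infty\frac{dx}{(1+x^2)^p},\qquad(d_1,d_2,d_3)\sim\frac Tb\Big(\frac12,\frac14,\frac3{16}\Big).
$$

By monotonicity, (2) is solved by $b\sim T/(8\log J)$, and Assumption 4.2 holds.

*(i)* We have $d_*\sim4\log J$ and $\tau_*V(\tau_*)/T\sim\sigma^2b/4$. Apply Proposition 4.1.

*(ii)* For a linear trend, $Q\ge\|\Lambda\|^2/(\|\Sigma_\epsilon\|+\tau_*)\ge cT$. For random-walk factors with innovation covariance $\Omega$, write $\Lambda=\Sigma_\epsilon^{1/2}Z\Omega^{1/2}/\sigma$ with $Z$ standard Gaussian. Chebyshev's inequality gives $Q=4\log J\,(\Omega/\sigma^2+o_p(1))$. Here we use that $\tau_*\sim\sigma^2T^2/(8\log J)^2$ uniformly in $\Lambda$. For bounded factors, $\|Q\|\le\|\Lambda'\Lambda\|/\tau_*=O(\log^2J/T)$. Apply Corollary 4.1, conditionally on $\Lambda$.

*(iii)* For $\zeta_j=y_{jt}$ with $t\ge0$, $\beta$ is the last coordinate vector and $\omega^2=\sigma^2t$. The ridge forecast error for the treated unit is exactly $N(0,\rho_{\tau_*}^2)$. Since $\sum_i\pi_i\sin^2\theta_i\le T/(4b^2)=o(T/b)$,

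$$
\|c_{\tau_*}\|^2=\frac{4\tau_*}{2T+1}\sum_i\pi_i(1-\pi_i)\cos^2\theta_i\sim\frac{\sigma^2b}{2}\sim\frac{\sigma^2T}{16\log J}.
$$

Apply Proposition 4.1. The case $t=0$ describes the gap in the last pre-treatment period.

*(iv)* By Komlós et al. (1976), each walk can be coupled with a Gaussian walk so that their maximal distance over $T$ periods exceeds $C\log T+x$ with probability at most $Ce^{-cx}$. The constants depend on the law of the innovations. With probability tending to one, all $J+1$ walks are thus within $\kappa=C\log(JT)$ of their Gaussian versions.

The two treated paths, and the two convex hulls of control paths, are then within Euclidean distance $\varepsilon=\kappa\sqrt T$. Let $\hat Y,\hat Y^G$ be the two synthetic paths and $\hat r,\hat r^G$ the two residuals. Then $|\|\hat r\|-\|\hat r^G\||\le2\varepsilon=o_p(\|\hat r^G\|)$, which gives the formula for the fit.

Adding the variational inequalities for the two projections gives
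$$
\|\hat Y-\hat Y^G\|^2\le\varepsilon(\|\hat r\|+\|\hat r^G\|)+\varepsilon\|\hat Y-\hat Y^G\|,
$$
so $\|\hat Y-\hat Y^G\|^2=O_p(\kappa T^{3/2})$.

Over the last $n=\lceil T^{3/4}\rceil$ pre-treatment periods, all walks stay within $O_p(\sqrt{n\kappa})$ of their final values, uniformly. So do their convex combinations. The two gaps in period $0$ therefore differ by
$$
O_p\big(\|\hat Y-\hat Y^G\|/\sqrt n+\sqrt{n\kappa}\big)=O_p(\sqrt\kappa\,T^{3/8})=o_p\big(\sqrt{T/\log J}\big).
$$
The post-treatment innovations add a centered term with conditional variance at most $2\sigma^2t=o(T/\log J)$. The result follows from the case $t=0$ in the proof of (iii). ∎
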